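\documentclass[a4paper,12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}

\def\F{\mathbb F}
\def\PG{{\rm PG}}
\def\PGL{{\rm PGL}}
\def\PSL{{\rm PSL}}
\def\cA{\mathcal A}
\def\cH{\mathcal H}
\def\cU{\mathcal U}
\def\cW{\mathcal W}
\def\cY{\mathcal Y}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title{The price of linearity in the sum-rank metric: long MSRD and partial-MDS codes need large subfields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the length of a linear maximum sum-rank distance (MSRD) code is governed by the subfields of its alphabet. Let $Q_0$ be the order of the largest proper subfield of $\F_Q$, with $Q_0=1$ if $Q$ is prime. For every $\varepsilon>0$ and large $Q$, an $\F_Q$-linear MSRD code with blocks of length at least two has at most $Q_0Q^\varepsilon$ blocks, provided that its dimension and redundancy exceed a suitable power of $\log Q$. Linearized Reed--Solomon codes reach $Q_0-1$ blocks. A corresponding bound holds for partial-MDS codes. In particular, over prime fields, partial-MDS codes of positive rate with many global parities need superpolynomial field size, even with local groups of size three. For a fixed odd prime $q$ and a large prime $m$, the $\F_{q^m}$-linear MSRD codes in the above range have $q^{o(m)}$ blocks, while $\F_q$-linear and non-additive ones can have $q^{\Omega(m)}$.
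\end{abstract}

\section{Introduction}

How many blocks can an MSRD code have over a given field? This is the sum-rank counterpart of the length problem for MDS codes. It is closely tied to the field size problem for partial-MDS (PMDS) codes \cite{BHH}, also called maximally recoverable locally repairable codes, because MSRD codes yield PMDS codes \cite{MK}.

When dimension and redundancy are both large, the long codes known to us all use a field automorphism. Linearized Reed--Solomon (LRS) codes \cite{MP18} assign one block to each nonzero element of a proper subfield. The same mechanism underlies the codes from extended Moore matrices \cite{MP22}, the PMDS codes of \cite{CMST,GG,MK}, and the non-additive MSRD codes which Bartoli, Grimaldi and Longobardi \cite{BGL} obtain by switching norm classes. Reed--Solomon codes, by contrast, are equally good over all fields of a given approximate size.

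The published upper bounds on the length do not detect subfields. For a fixed base field and block length, the bound of Byrne, Gluesing-Luerssen and Ravagnani \cite{BGR} allows a number of blocks proportional to $Q$. Astore and Zullo \cite{AZ} recently derived and extended it by projecting the associated linear sets; see also \cite{AKPZ} for non-existence results by convex optimization. For PMDS codes, the bound of Gopi, Guruswami and Yekhanin \cite{GGY} is linear in the length when the local groups have bounded size. Narrowing the gap in this regime is posed as an open problem in \cite{BG}.

We show that the subfield is necessary. Write $Q_0$ for the order of the largest proper subfield of $\F_Q$. Theorem \ref{thm:codes} states that a linear MSRD code with $\ell$ blocks of length at least two satisfies
\[
\ell\leq Q_0\,Q^{\varepsilon},
\]
as soon as $Q$ is large and the dimension and redundancy are at least $(\log Q)^{C(\varepsilon)}$. For a PMDS code of dimension $k$ and locality $r\geq2$, with at least that many global parities, it gives $k/r\leq Q_0Q^\varepsilon$. For locality two, this determines the largest dimension over every finite field up to a factor $Q^\varepsilon$, and LRS codes attain it. Over prime fields it excludes polynomial field size altogether (Corollary \ref{cor:prime}).

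The theorem also shows that linearity has a cost. If $q$ is an odd prime and $m$ is a large prime, products of the codes of \cite{MP18,BGL} are MSRD codes over $\F_{q^m}$ with exponentially more blocks than $\F_{q^m}$-linear ones of the same rate can have (Corollary \ref{cor:separation}).

The proof is geometric. Both kinds of code give a family of collinear triples which are otherwise in general position. We project such a family at random from many of its own points. The images of one triple under different projections need not agree, so the set of positions available to the triples may grow. We pass to a situation in which it no longer grows. There, an encoding argument shows that this set contains subspaces with many points, and that very many projectivities nearly map one such subspace onto another. Growth in $\PGL(2,Q)$ then forces a large subfield.

Several ingredients are borrowed. Collinear triples in the plane were used in \cite{GGY}, and projections of MSRD systems in \cite{AZ}. Lemma \ref{lem:pin} is the usual conditioning argument for removing correlations, as in \cite{RT}. Our two counts of walks adapt the idea behind lower bounds for two-query locally decodable codes, see \cite{DS}. The passage from many incidences to an approximate group follows Bourgain \cite{Bou} and Murphy \cite{Mur}, and the last case of Lemma \ref{lem:line} is the pivot argument of sum-product theory \cite{BKT,GK}.

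Section \ref{sec:prelim} reduces the problem to collinear triples. Sections \ref{sec:arcs} and \ref{sec:proj} contain two independent tools, on random arcs and on projectivities. Section \ref{sec:setting} sets up the random projection, and Section \ref{sec:main} proves the geometric theorem. Sections \ref{sec:codes} and \ref{sec:prime} return to codes.

\section{Preliminaries and Notation}\label{sec:prelim}

Throughout, $\F=\F_Q$ and $Q_0$ is as above, with $Q_0=1$ for prime $Q$. Dimensions are vector dimensions, and a \emph{$j$-flat} is a subspace of dimension $j+1$. We fix a representative vector for each projective point. An \emph{arc} in $\F^t$ is a sequence of points, any $t$ or fewer of which are independent. Logarithms are natural unless a base is shown.

Let $Q=q^m$, $1\le n_i\leq m$ and $N=n_1+\cdots+n_\ell$. The sum-rank weight of a vector of $\F^{n_1}\oplus\cdots\oplus\F^{n_\ell}$ is the sum of the $\F_q$-ranks of its blocks. A code with $Q^k$ words is \emph{MSRD} if its minimum distance is $N-k+1$. \emph{Linear} means $\F$-linear. The dual of a linear MSRD code is MSRD \cite[Theorem 5]{MP19}.

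A \emph{PMDS code} of locality $r$ is a linear code of dimension $k$ with $\ell$ groups of $r+s$ coordinates, $s\geq1$, subject to two conditions. Its restriction to each group is an $[r+s,r]$ MDS code, and deleting any $s$ coordinates from each group leaves an $[r\ell,k]$ MDS code. It has $h=r\ell-k$ \emph{global parities}.

\subsection{Arcs of triples}

\begin{defn}
Let $t\geq3$. An \emph{arc of triples} in $\F^t$ is a sequence of ordered triples of collinear points such that any $t$ or fewer of the points, with at most two taken from each triple, are independent.
\end{defn}

The following facts are immediate.
\begin{itemize}
\item[(A1)] A proper subspace contains points of at most $t-1$ triples. A subspace $E$ with $2(\dim E+1)\leq t$ meets the lines of at most $\dim E$ triples.
\item[(A2)] After projecting from $j\leq t-3$ points of distinct triples, the other triples form an arc of triples in $\F^{t-j}$. Projecting from $t-2$ points shows that there are at most $Q+t$ triples.
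\end{itemize}

\begin{lem}\label{lem:codes}
Let $t\geq3$.
\begin{enumerate}
\item[(i)] A linear MSRD code with all $n_i\geq2$ and $\min\{k,N-k\}\geq t$ gives an arc of $\lfloor\ell/2\rfloor$ triples in $\F^t$.
\item[(ii)] A PMDS code with $r\geq2$ and $h\geq t$ gives an arc of $\lfloor k/r\rfloor$ triples in $\F^t$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By duality assume $h=N-k\leq N/2$, and let $(H_1\mid\cdots\mid H_\ell)$ be a parity-check matrix. Choose an $\F_q$-independent set of vectors $c\in\F_q^{n_i}$ for each $i$, at most $h$ in all. The vectors $H_ic$ are independent, since a relation would give a nonzero codeword of weight at most $h$. Project from $h-t$ columns of the $\lceil\ell/2\rceil$ longest blocks. In every other block take two columns and their sum.

(ii) Puncture to get $s=1$, and scale so that each local check is a sum of coordinates. Let $b_{i0},\ldots,b_{ir}\in\F^h$ be the columns of the remaining checks on group $i$. Take at most $h$ differences $b_{ij}-b_{ij'}$ whose index pairs form a tree in each group that is used. A relation among them gives a nonzero codeword supported on these trees. Deleting one suitable coordinate per group leaves a nonzero word of weight at most $h$, which is impossible. Now project from $h-t$ differences $b_{ij}-b_{i0}$ in $\lceil h/r\rceil$ groups. In every other group take the three differences of $b_{i0},b_{i1},b_{i2}$.
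\end{proof}

\subsection{Asymptotic conventions and entropy}

We shall argue by contradiction along a sequence of fields. Fix $A\geq1$ and $0<\gamma<1$. Up to and including Proposition \ref{prop:encode}, all objects depend on a parameter $n$ tending to infinity along a sequence, and the field satisfies
\begin{equation}\label{eq:standing}\tag{$*$}
n^{1-o(1)}\leq Q\leq n^A,\qquad Q_0\leq n^\gamma.
\end{equation}
Put $\nu=\log n$. We write $x\lesssim y$ for $x\leq n^{o(1)}y$, and $x\approx y$ for $x\lesssim y\lesssim x$. We pass to subsequences freely. An estimate proved for every sequence of choices holds uniformly in those choices. The abbreviation \emph{whp} means ``with probability $1-o(1)$''.

Shannon entropy is denoted by $H$, and distances between laws are in total variation. If the law of $(X,Y)$ changes by at most $\delta$, and $X$ takes at most $D$ values, then $H(X\mid Y)$ changes by at most $\delta\log D+\log2$. A random sequence is \emph{exchangeable} if its law is invariant under permutations.

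\begin{lem}\label{lem:pin}
Let $B_1,B_2,\ldots$ be at least $T^{23}$ random variables of entropy at most $T^2$, exchangeable conditionally on $\Psi$. There is $p\leq T^{22}$ with the following property. For all values of $(\Psi,B_1,\ldots,B_p)$ outside a set of probability $1/T$, the conditional law of $T^5$ further variables is within $T^{-4}$ of the product of its marginals.
\end{lem}

\begin{proof}
The numbers $h_p=H(B_{p+1}\mid\Psi,B_1,\ldots,B_p)$ are non-increasing and lie in $[0,T^2]$. Hence $h_p-h_{p+T^5}\leq T^{-15}$ for some $p\leq T^{22}$. The expected relative entropy of the joint law with respect to the product is $\sum_{j<T^5}(h_p-h_{p+j})\leq T^{-10}$. Apply the inequalities of Pinsker and Markov.
\end{proof}

\section{Projections of random arcs}\label{sec:arcs}

In this section $\nu^{20}\leq t\leq n^{o(1)}$. A probability measure $\mu$ on $\PG(t-1,Q)$ is \emph{general} if $t^4$ independent samples form an arc with probability at least $1-t^{-2}$. Given a subspace $K$, two points $x,x'$ are in the same \emph{$K$-class} if $K+x=K+x'$. A point is \emph{$K$-isolated} if it carries more than half of the mass of its class. Projection from $K$ is injective on the $K$-isolated points outside $K$.

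\begin{prop}\label{prop:isolated}
Let $y_1,\ldots,y_{t-2},x$ be independent samples of a general measure $\mu$. Then $x$ is $\langle y_1,\ldots,y_{t-2}\rangle$-isolated with probability $1-O(\nu^3/t)$.
\end{prop}

\begin{proof}
Draw $x'$ from $\mu$ conditioned on the class of $x$. Given $y=(y_1,\ldots,y_{t-2})$, the pair $(x,x')$ is exchangeable. It suffices to prove that $\Pr(x'\neq x)=O(\nu^3/t)$. Put $j=\lceil\log_2(Qt^3)\rceil=O(\nu)$.

\emph{Step 1. With probability $1-O(\nu/t)$, the point $x'$ is a combination of fewer than $j$ of the points $y_1,\ldots,y_{t-2},x$.}

Realize the experiment as follows. Take independent samples $p_1,\ldots,p_{3t}$, a uniform $(t-1)$-set $S$ of indices, and a uniform $i\in S$. Let $x=p_i$, and let $y$ consist of the other points indexed by $S$. Denote the class of $p_i$ by $F_i$. Replacing $p_i$ by $x'$ does not change the law of the sequence $p$. So, outside an event of probability $O(1/t)$, both sequences are arcs and $\mu(F_i)\geq1/(Qt)$. The last assertion uses that there are $Q+2$ classes.

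Fix an arc $p$. For $z\in\langle p_S\rangle$, let $\operatorname{supp}z\subseteq S$ be the support of its expansion. Let $P(z)$ be the intersection of all sets $J$ with $|J|\leq t-1$ and $z\in\langle p_J\rangle$. Then $P(z)\subseteq S$, and $P(z)$ does not depend on $S$. If the modified sequence is an arc, then $i\in P(x')$.

Fix also $z$, and let $S$ vary. The probability that $z\in\langle p_S\rangle$ and $|P(z)|\geq j$ is at most $3^{-j}$. Next let $j\leq b\leq t-j$ and $c=\min\{b,t-b\}$. Two distinct possible supports of size $b$ have a union of size greater than $t$, so they share fewer than $b-c$ elements. Hence the probability that $z\in\langle p_S\rangle$ with $|\operatorname{supp}z|=b$ is at most
\[
\frac{\binom{3t}{b-c}}{\binom bc}\cdot\frac{\binom{t-1}b}{\binom{3t}b}
=\frac{\binom{t-1}b}{\binom{3t-b+c}c}\leq\frac{\binom tc}{\binom{2t}c}\leq2^{-j}.
\]
The points of these two kinds have expected mass at most $(t+1)2^{-j}$. Dividing by $1/(Qt)$, we see that $x'$ is one of them with probability $O(1/t)$.

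Finally, fix $p$ and $S$, and let $D$ be the set of $z\in\langle p_S\rangle$ with $|\operatorname{supp}z|>t-j$ and $|P(z)|<j$. Each $z\in D$ lies outside $F_i$ for fewer than $j$ indices $i\in S$. Thus $\mu(F_i)\geq\mu(D)/2$ for all but at most $2j$ indices. Summed over the indices satisfying this inequality, the ratios $\mu\{z\in D:i\in P(z)\}/\mu(F_i)$ give at most $2j$. So $x'\in D$ and $i\in P(x')$ with probability at most $4j/(t-1)$. Step 1 follows.

\emph{Step 2. We have $H(x)=O(\nu^2)$.}

Given $y$ and the class, $x'$ is independent of $x$. The class has entropy $O(\nu)$ given $y$. By Step 1,
\[
H(x)=H(x'\mid y)\leq O(\nu)+H(x'\mid x,y)
\leq O(\nu)+j\log(Qt)+O(\nu/t)\,t\log Q.
\]

\emph{Step 3. Conclusion.}

Now take $t^4$ samples $p_a$, choose $y$ among them at random, and draw $x$ independently. Condition on $p$ being a given arc. If $x\notin\langle y\rangle$, write $x'=cx+\sum_{a\in I}c_ap_a$, where the $p_a$ occur in $y$ and all coefficients are nonzero. If $x\in\langle y\rangle$ or $|I|\geq j$, reset $x'=x$ and $I=\emptyset$. On average over $p$, a reset has probability $O(\nu/t)$. The law of $(x,x',I)$ remains symmetric in $x,x'$, and $\Pr(a\in I\mid x)\leq t^{-3}$ for each $a$.

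Run the resulting stationary Markov chain $x_0,\ldots,x_l$, with labels $I_1,\ldots,I_l$, for $l=\lfloor t/(2j)\rfloor$ steps. The labels are pairwise disjoint with probability at least $1-jl^2t^{-3}\geq1-1/t$. In that case let $U$ be their union and $l'$ the number of nonempty ones. Otherwise put $(U,l')=(\emptyset,0)$.

A prescribed value of $(U,l')$ requires $l'$ labels to meet a fixed set of size at most $jl$. Given $x_0$, it therefore has probability at most $(jl^2t^{-3})^{l'}\leq e^{-l'}$. Thus $H(U,l'\mid x_0)\geq\mathbb E\,l'$.

If $l'>0$, then for some scalar $c$ the vector $x_l-cx_0$ is a combination of the $p_a$ with support exactly $U$. Since $|U|\leq t/2$, this vector determines $U$. Consequently
\[
l\bigl(\Pr(I\neq\emptyset)-1/t\bigr)\leq\mathbb E\,l'\leq H(x)+\log Q+\log(l+1)=O(\nu^2).
\]
This gives $\Pr(I\neq\emptyset)=O(\nu^3/t)$, and the proof is complete.
\end{proof}

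\begin{cor}\label{cor:arcs}
Let $\mu$ be general.
\begin{enumerate}
\item[(i)] The points of mass less than $Q^{-2}$ have total mass $o(1)$.
\item[(ii)] Suppose that every point has mass $\lesssim n^{-\kappa}$. Let $\xi$ be the span of independent samples $y_1,\ldots,y_{t-1}$, and let $t'\leq t$ tend to infinity. Then
\[
H(\xi\mid y_1,\ldots,y_{t-t'})\geq(\kappa-o(1))\,t'\nu.
\]
\end{enumerate}
\end{cor}

\begin{proof}
An isolated point of mass less than $Q^{-2}$ lies in a class of mass less than $2Q^{-2}$. As there are $Q+2$ classes, (i) follows.

For (ii), let $J$ consist of the $i>t-t'$ for which $y_i$ is not isolated with respect to the span of the other $t-2$ samples. If the samples are linearly dependent, let $J$ contain all $i>t-t'$. Then $\mathbb E|J|=o(t')$. Prescribe $\xi$, $J$, and the $y_i$ with $i\leq t-t'$ or $i\in J$. If these data can occur, the part of $\xi$ outside the span of the prescribed points is a union of at most $t$ classes of isolated points. It has mass $\lesssim n^{-\kappa}$, and all the remaining samples must lie in it. So each value of $(\xi,J)$ has conditional probability at most $n^{-(\kappa-o(1))(t'-1-|J|)}$. Since $H(J)\leq t'\log2$, the claim follows.
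\end{proof}

\section{Projectivities with many incidences}\label{sec:proj}

A finite subset $\cA$ of a group is a \emph{$K$-approximate group} if $1\in\cA=\cA^{-1}$ and $\cA^2$ is covered by $K$ translates of $\cA$. Then $|\cA^j|\leq K^{j-1}|\cA|$. We use three known results.
\begin{itemize}
\item[(G1)] \cite[Section 5]{Tao} Suppose that, for at least $|S|^2/K$ pairs $(g,h)\in S^2$, the element $g^{-1}h$ lies in a fixed set of size at most $K|S|$, where $K\geq2$. Then there is a $K^{O(1)}$-approximate group of size at most $K^{O(1)}|S|$, a left translate of which contains $K^{-O(1)}|S|$ elements of $S$.
\item[(G2)] \cite{PS}, see also \cite{BGT,Hel}. There is an absolute constant $c>0$ such that, for $Q\geq4$, every generating set $S$ of $\PSL(2,Q)$ satisfies $S^3=\PSL(2,Q)$ or $|S^3|\geq|S|^{1+c}$.
\item[(G3)] \cite{Dic} A subgroup of $\PGL(2,Q)$ has order at most $60$, or is cyclic or dihedral, or fixes a point of $\PG(1,Q)$, or is conjugate to $\PSL(2,Q')$ or $\PGL(2,Q')$ for a subfield $\F_{Q'}$.
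\end{itemize}

The next lemma is the only place where the assumption $Q_0\leq n^\gamma$ is used.

\begin{lem}\label{lem:line}
Let $n\lesssim M\lesssim Q/n$, and let $Y,Y'\subseteq\PG(1,Q)$ have at most $M$ points each. If every member of $\cH\subseteq\PGL(2,Q)$ maps $\gtrsim M$ points of $Y$ into $Y'$, then $|\cH|\lesssim Mn^\gamma$.
\end{lem}

\begin{proof}
Suppose that $|\cH|\geq Mn^{\gamma+c}$ along a subsequence, with $c>0$ fixed and $\log_nM$ convergent. Replace $Y$ by $Y\cup Y'$. Call a set $S$ \emph{rich} if $|gY\cap Y|\gtrsim M$ uniformly for $g\in S$. By a diagonal argument, we may choose a subsequence and a rich $S$ for which $\lim\log_n|S|$ is largest. Then $|S|\gtrsim Mn^{\gamma+c}$.

By the Cauchy--Schwarz inequality, $|gY\cap hY|\gtrsim M$ for $\gtrsim|S|^2$ pairs of elements of $S$. The corresponding elements $g^{-1}h$ form a rich set, which has size $\lesssim|S|$. By (G1), there are an $n^{o(1)}$-approximate group $\cA$ and an element $g_0$ with $|\cA|\approx|S\cap g_0\cA|\approx|S|$.

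By averaging, there is a set $Y_1$ of $\gtrsim M$ points, each of which is sent into $g_0^{-1}Y$ by $\gtrsim|\cA|$ elements of $\cA$. Put $\Gamma=\langle\cA\rangle$. For $x\in Y_1$ and fixed $j$, the pigeonhole principle gives
\begin{equation}\label{eq:orbit}
|\cA^2\cap\Gamma_x|\gtrsim|\cA|/M\gtrsim n^{\gamma+c},\qquad
|\cA^jx|\leq\frac{|\cA^{j+2}|}{|\cA^2\cap\Gamma_x|}\lesssim Q/n.
\end{equation}
We distinguish the cases of (G3).
\begin{itemize}
\item $\Gamma$ is bounded, cyclic or dihedral. Then at most two points have unbounded stabilizers, against \eqref{eq:orbit}.

\item $\Gamma$ is conjugate to a subgroup of $\PGL(2,Q')$ with $Q'\leq Q_0$. The affine maps over $\F_{Q'}$ act freely outside the subline, so the stabilizer of a point outside it has order at most $Q'+1\leq n^\gamma+1$. As $|Y_1|>Q'+1$, this contradicts \eqref{eq:orbit}.

\item $\Gamma\supseteq\PSL(2,Q)$. By Schreier's lemma, $\cA^3\cap\PSL(2,Q)$ generates $\PSL(2,Q)$, and it has at least $|\cA|/2$ elements. By (G2), $\cA^9$ contains $\PSL(2,Q)$. This group is transitive, against \eqref{eq:orbit}.

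\item $\Gamma$ fixes a point. Choose coordinates so that this point is $\infty$ and $0\in Y_1$. Put
\[
\Xi=\{a:(z\mapsto az)\in\cA^2\},\qquad D_j=\{b:(z\mapsto z+b)\in\cA^j\}.
\]
Then $D_i\pm D_j\subseteq D_{i+j}$ and $\Xi D_j\subseteq D_{j+4}$. By \eqref{eq:orbit}, $|\Xi|\gtrsim n^{\gamma+c}$, so $\Xi$ generates the field $\F$. The commutator of dilations about two points of $Y_1$ gives a nonzero $b_0\in D_8$.

Let $j\geq8$, and let $R$ be the set of quotients $(b_1-b_2)/(a_1-a_2)$ with $b_i\in D_j$ and distinct $a_i\in\Xi$. The maps $z\mapsto z+b_0$ and $z\mapsto az$, $a\in\Xi$, generate a group containing all translations. So, if $R\neq\F$, some $b=\rho+b_0$ or $b=a\rho$ with $\rho\in R$ lies outside $R$, and then $|D_j+b\Xi|=|D_j||\Xi|$. If $R=\F$, averaging the number of coincidences over $b\in\F$ gives $b=\rho\in R$ with $|D_j+b\Xi|\geq\frac12\min\{|D_j||\Xi|,Q\}$.

In both cases, multiplication by the denominator of $\rho$ sends $D_j+b\Xi$ into $D_{j'}$ with $j'=O(j)$. After boundedly many repetitions we get $|D_j|\geq Q/2$ for a bounded $j$. This contradicts \eqref{eq:orbit} at $x=0$.\qedhere
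\end{itemize}
\end{proof}

\begin{prop}\label{prop:projectivities}
Fix an integer $d\geq1$ and a real $\tau\geq1$ with $n^{\tau d}\lesssim Q/n$. Let $B,B'\subseteq\PG(d,Q)$ have size $\lesssim n^{\tau d}$, and suppose that every hyperplane contains $\lesssim n^{\tau(d-1)}$ points of $B$. If each member of a set $\mathcal G$ of projectivities maps $\gtrsim n^{\tau d}$ points of $B$ into $B'$, then
\[
|\mathcal G|\lesssim n^{d(\tau d+\gamma)}.
\]
\end{prop}

\begin{proof}
Put $B_g=B\cap g^{-1}B'$. Choose $M_0\approx n^{\tau d}$ and $\omega=n^{o(1)}$ with $|B|,|B'|\leq M_0\leq\omega|B_g|$ for all $g\in\mathcal G$.

Let $K,K'$ be subspaces of codimension two, and let $c$ be a power of two not exceeding the largest hyperplane section of $B$. Let $Y_c$ be the set of hyperplanes through $K$ with at least $c$ points of $B\setminus K$. Define $Y'_c$ likewise from $K'$ and $B'$. Both sets have size at most $M=M_0/c$, and $n\lesssim M\lesssim Q/n$. Let $\cH_c$ consist of the projectivities between the two pencils which send at least $M/(\omega\nu^2)$ members of $Y_c$ into $Y_c'$. By Lemma \ref{lem:line}, $|\cH_c|\leq\omega'Mn^\gamma$ with $\omega'=n^{o(1)}$.

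Call a pair $(y,y')$ \emph{$c$-popular} if more than $1+\omega\omega'\nu^2n^\gamma$ members of $\cH_c$ send $y$ to $y'$. Distinct projectivities of a line agree in at most two points. Hence, for any given projectivity $h$ between the pencils, at most $2M/(\omega\nu^2)$ pairs $(y,hy)$ are $c$-popular.

Let $g\in\mathcal G$ and $K'=gK$. A point $x\in B_g\setminus K$ has \emph{level} $c$ if $K+x$ contains at least $c$ and fewer than $2c$ points of $B_g\setminus K$. Call $x$ \emph{good for $(g,K)$} if, for its level $c$, the map induced by $g$ belongs to $\cH_c$ and $(K+x,g(K+x))$ is not $c$-popular. Each level contains at most $2c\cdot2M/(\omega\nu^2)\leq4|B_g|/\nu^2$ points which are not good, and there are $O(\nu)$ levels.

It follows that at least half of the tuples $(x_1,\ldots,x_d)\in B_g^d$ are independent and have each $x_i$ good for $(g,K_i)$, where $K_i=\langle x_j:j\neq i\rangle$. Conversely, fix a tuple, and consider the $g$ for which it has this property. There are at most $M_0^d$ choices for the points $gx_i$. Given these, there are $\lesssim n^\gamma$ choices for the map induced on each of the $d$ pencils.

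These data determine $g$. Indeed, complete the tuple to a basis by $x_0$. A projectivity fixing all the points $x_i$ has the form $x_i\mapsto a_ix_i$, $x_0\mapsto x_0+\sum b_ix_i$. If it is trivial on the pencil through $K_i$, then $a_i=1$ and $b_i=0$. Double counting now gives $|\mathcal G|(M_0/\omega)^d\lesssim M_0^{2d}n^{d\gamma}$.
\end{proof}

\section{The geometric setting}\label{sec:setting}

\subsection{Regular sets and ensembles}

Let $E$ be a subspace of $\F^t$ and $X$ a set of points outside $E$. The \emph{base} of $X$ is its image in $\F^t/E$, and its \emph{fibres} are the preimages in $X$ of the points of the base.

\begin{defn}
A nonempty set $X$ of at most $Q^2$ points outside $E$ is \emph{regular}, with parameters $U,\theta,d\geq1$, if the following hold.
\begin{enumerate}
\item Every fibre has between $U$ and $2U$ points.
\item The base is partitioned into \emph{parts}, each consisting of at least $\theta^d$ points of a $d$-flat.
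\item Every $j$-flat contains at most $(2\theta)^j$ points of the base.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:regular}
Let $\mu$ be general and $\dim E\leq t-2$. Apart from a set of mass $o(1)$, the points can be partitioned into $O(\nu^4)$ regular sets, on each of which $\mu$ varies by a factor of at most $2$.
\end{lem}

\begin{proof}
Discard the points of $E$ and those of mass less than $Q^{-2}$. By generality and Corollary \ref{cor:arcs}, this removes mass $o(1)$. Split the rest dyadically by mass, and split each resulting set dyadically by fibre size.

In the base $D$ of one of these sets, choose $d\geq1$ and a $d$-flat $L$ maximizing $|D\cap L|^{1/d}$. Remove $D\cap L$ as a part, and repeat. A last single point is given $d=1$. While two points remain the maximum is at least $2$, so $d=O(\nu)$. Group the parts by $d$ and by the dyadic interval $[\theta,2\theta)$ containing the maximum. The third condition holds for each group, because it held for all the remaining points when the first part of that group was removed.
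\end{proof}

\begin{defn}
An \emph{ensemble} consists of a sequence of fields satisfying \eqref{eq:standing} and, over each, the following data.
\begin{enumerate}
\item An integer $t=n^{o(1)}$ and a subspace $E\leq\F^t$ with $\log t/\log(\nu+\dim E)\to\infty$.
\item Regular sets $X_1,X_2,X_3$ with $|X_i|\approx n^{\kappa_i}$, $U_i\approx n^{u_i}$ and $\theta_i\approx n^{\tau_i}$, for constants $\kappa_i,u_i,\tau_i$.
\item An exchangeable random arc of $n^{1-o(1)}$ triples in $X_1\times X_2\times X_3$. The law of its first $t^4$ triples is within $t^{-3}$ of that of independent copies of one random triple. The $i$-th point of that triple has a law $\mu_i$ on $X_i$ with all masses $\lesssim1/|X_i|$.
\end{enumerate}
Its \emph{value} is $\sum_{i=1}^3(\kappa_i+2u_i+\tau_i)$.
\end{defn}

Values are bounded in terms of $A$. If ensembles exist, a diagonal argument therefore gives one of largest value, which we call \emph{maximal}. The sequence of fields is allowed to vary in this argument, while $A$ and $\gamma$ stay fixed.

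\begin{lem}\label{lem:select}
Let $T=n^{o(1)}$ and $E'\leq\F^T$ satisfy $\log T/\log(\nu+\dim E')\to\infty$. Consider an exchangeable arc of $n^{1-o(1)}$ triples in $\F^T$, such that the law of its first $T^5$ members is within $T^{-4}$ of the product of its marginals. Apply Lemma \ref{lem:regular} to the law of each of the three points of a triple. If three of the resulting sets $P_1,P_2,P_3$ satisfy
\begin{equation}\label{eq:frequent}
\Pr(\text{a triple lies in }P_1\times P_2\times P_3)\geq\nu^{-13},
\end{equation}
then, along a subsequence, they are the regular sets of an ensemble. A triple lies whp in a product satisfying \eqref{eq:frequent}.
\end{lem}

\begin{proof}
The proportion of triples lying in the product has variance $O(T^{-4})$. It is thus at least $\frac12\nu^{-13}$, except with probability $O(\nu^{26}T^{-4})=o(T^{-3})$. Condition on this event, and keep the first triples lying in the product until that proportion, rounded down, is reached. The resulting arc is exchangeable. Except with probability $o(T^{-3})$, its first $T^4$ members occur among the first $T^5$ of the original arc. So their law is within $T^{-3}$ of a power of the marginal law conditioned on the product. Under that law, the masses of the $i$-th point are at most $2\nu^{13}/|P_i|$. The last assertion holds because there are $O(\nu^{12})$ products.
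\end{proof}

\subsection{The random projection}\label{sub:projection}

Fix a maximal ensemble, and put
\[
\beta=\max_i(\kappa_i-u_i),\qquad\tau=\max_i\tau_i.
\]
Renumber the three points so that $\beta=\kappa_1-u_1$. Fix a subspace $E^+\supseteq E$ and an integer $t'\leq t$ with
\begin{equation}\label{eq:gap}
\log t'/\log(\nu+\dim E^+)\to\infty,
\end{equation}
and put $T=\lfloor t'^{\,1/30}\rfloor$.

For $j<t$, let $y_j$ be the first point of the $j$-th triple. We call $y_1,\ldots,y_{t-t'}$ \emph{frozen}. The triples of index greater than $2t$ are the \emph{observers}, and $\mathbf O$ is the list of the first $t^2$ of them. As functions of the $y_j$, define:
\begin{itemize}
\item the hyperplane $\xi=\langle y_1,\ldots,y_{t-1}\rangle$;
\item a linear surjection $\Lambda:\F^t\to\F^T$ with kernel $\langle y_1,\ldots,y_{t-T}\rangle$, and $E'=\Lambda(E^+)$;
\item a nonzero linear form $f$ vanishing on $E^+$ and on all $y_j$ with $j\leq t^*=t-1-\dim E^+$. It can be written as $f=\varphi\circ\Lambda$.
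\end{itemize}
The map $\Lambda$ induces a map $\bar\Lambda:V\to V'$, where
\[
V=\F^t/\langle E^+,y_1,\ldots,y_{t-t'}\rangle,\qquad V'=\F^T/E'.
\]

Let $\Psi$ consist of the frozen points, $E'$, $\Lambda(\xi)$ and $\varphi$. Apply Lemma \ref{lem:pin} to the images under $\Lambda$ of the triples of index at least $t$. Let $\Pi$ consist of $\Psi$ and the $p<t$ images on which the lemma conditions. Given the frozen points, $\Pi$ has entropy at most $T^{25}=o(t')$. Corollary \ref{cor:arcs}(ii) and the near-independence of the first $t^4$ triples give
\begin{equation}\label{eq:lower}
H(\xi\mid\mathbf O,\Pi)\geq(\kappa_1-o(1))\,t'\nu.
\end{equation}
Given the frozen points, $\xi$ has at most $Q^{t'}$ values. In particular $n^\beta\lesssim Q$.

We next check that $\Lambda$ is nearly injective for all three measures $\mu_i$. Put $\rho=T/(8t)$ and $\mu=(1-2\rho)\mu_1+\rho\mu_2+\rho\mu_3$. This measure is general. Among $t-2$ samples of $\mu$, at least $t-T$ come from the first summand, except with probability $O(1/T)$. A further sample comes from any prescribed summand with probability at least $\rho$. A point outside $K$ which is $K$-isolated is also isolated for every subspace of $K$. Proposition \ref{prop:isolated} therefore shows that, for $x\sim\mu_i$ independent of $\Lambda$,
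\begin{equation}\label{eq:injective}
\Pr(x\text{ is not $\ker\Lambda$-isolated for }\mu)=O(\nu^3/T).
\end{equation}
From now on, \emph{isolated} has this meaning.

\begin{prop}\label{prop:image}
For all values of $\Pi$ outside a set of probability $o(1)$, there are sets $X'_1,X'_2,X'_3$ of points outside $E'$, depending only on $\Pi$, with the following properties. Here $D$ is the union of their bases in $V'$.
\begin{enumerate}
\item[(i)] Whp, $\Lambda$ maps the $i$-th point of a given observer into $X_i'$.
\item[(ii)] The fibres of $X_i'$ have size $\lesssim n^{u_i}$.
\item[(iii)] Every $j$-flat contains at most $n^{(\tau+o(1))j}$ points of $D$, uniformly in $j$.
\item[(iv)] $|D|\lesssim n^\beta$, and every proper subspace of $V'$ contains $\lesssim n^{\beta-1}$ points of $D$.
\item[(v)] There are $\lesssim n^{2\beta-1}$ ordered pairs of distinct points of $D$ whose line contains a third point of $D$.
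\end{enumerate}
\end{prop}

\begin{proof}
Outside a set of values of $\Pi$ of probability $o(1)$, three statements hold conditionally on $\Pi$. The conclusion of Lemma \ref{lem:pin} is valid. The probability in \eqref{eq:injective}, with $x$ independent of $(\Lambda,\Pi)$, is at most $T^{-1/2}$. The joint law of $\Lambda$ and the $i$-th point of an observer is within $1/T$ of that of $\Lambda$ and an independent sample of $\mu_i$. Fix such a value.

By (A2), Lemma \ref{lem:select} applies to the images of the observers. Let $X'_i$ be the union of the sets $P_i$ occurring in products which satisfy \eqref{eq:frequent}. Then (i) holds.

Take such a product, and let $\kappa'_i,u'_i,\tau'_i$ be the exponents of the ensemble it defines. Fix $i$. For some value of $\Lambda$, the set $Z$ of isolated points of $X_i$ mapped into $P_i$ has $\mu_i$-mass at least $\frac12\nu^{-13}$. Thus $|Z|\gtrsim|X_i|$, and $\Lambda$ is injective on $Z$. This gives $\kappa_i'\geq\kappa_i$.

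Some fibre of $X_i$ contains $\gtrsim n^{u_i}$ points of $Z$, and these go into one fibre of $P_i$. So $u_i'\geq u_i$. Over some part of $X_i$ there are $\gtrsim n^{u_i}\theta_i^{d_i}$ points of $Z$, and their images lie over a $d_i$-flat. So $n^{u_i}\theta_i^{d_i}\lesssim n^{u_i'}(2\theta_i')^{d_i}$, whence $\tau_i'\geq\tau_i-(u_i'-u_i)$.

These inequalities and maximality force
\[
(\kappa_i',u_i',\tau_i')=(\kappa_i,u_i,\tau_i)\qquad(i=1,2,3).
\]
As $X_i'$ is a union of $O(\nu^4)$ such sets, (ii) and (iii) follow.

Choose one of the three points of each observer $a$ uniformly, and let $p_a$ be its image in $V'$. By \eqref{eq:frequent} and regularity,
\begin{equation}\label{eq:mass}
\Pr(p_a=p)\gtrsim n^{-\beta}\qquad\text{for every }p\in D.
\end{equation}
By (A1) and exchangeability, $p_a$ lies in a given proper subspace with probability $\lesssim1/n$. This proves (iv).

Let $M$ be the number of pairs in (v). For each $p\in D$, take a maximum matching of the other points of $D$ on each line through $p$. Together these matchings have at least $M/3$ edges. Form a multigraph on $D$ by inserting, for each $a$ with $p_a\in D$, the edges belonging to $p_a$ with label $a$. Each label forms a matching. By \eqref{eq:mass}, some outcome gives $\gtrsim n^{1-\beta}M$ edges.

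Put $l=\lceil\nu\rceil$. Take a maximal family of disjoint sets of at most $2l$ labels whose points $p_a$ are dependent in $V'$. Each set gives a nonzero vector of $E'$. Since any $T$ of the chosen points are independent in $\F^T$, there are at most $\dim E'$ such sets. Delete their labels. This removes $\lesssim|D|$ edges, and any $2l$ of the remaining $p_a$ are independent.

Consider a subgraph of what remains, of minimum degree $\Delta\geq l$. From a vertex $x_0$ there are at least $(\Delta-l)^l$ walks with $l$ distinct labels, and their label sequences are distinct. Such a walk ends at a point $x_l=cx_0+\sum c_ap_a$, where the sum is over its labels and all $c_a\neq0$. So $x_l$ and $c$ determine the set of labels, and $(\Delta-l)^l\leq l!\,Q|D|$. Hence $\Delta=O(\nu)$, and the multigraph has $\lesssim|D|$ edges. We conclude that $n^{1-\beta}M\lesssim n^\beta$.
\end{proof}

\section{The size of an arc of triples}\label{sec:main}

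We keep the notation of Subsection \ref{sub:projection}. The following proposition compares \eqref{eq:lower} with the cost of describing $\bar\Lambda$ on many small subspaces.

\begin{prop}\label{prop:encode}
Fix an integer $e\geq2$ and reals $\alpha_0,\alpha_1$. Suppose that each observer, together with $\Pi$, determines by a fixed rule a subspace $W\leq V$ and a set $\cY$ of injective linear maps $W\to V'$, taken up to scalars. Assume the following.
\begin{enumerate}
\item[(a)] $\dim W\leq e$, and $W$ contains the image of a point of the observer.
\item[(b)] The spaces $W$ of $\lceil t'/e\rceil$ observers span a subspace of $V$ of expected codimension $o(t')$.
\item[(c)] Whp, $\bar\Lambda|_W$ belongs to $\cY$.
\item[(d)] $|\cY|\lesssim n^{\alpha_0}$, and $\lesssim n^{\alpha_1}$ members of $\cY$ have their image in any given proper subspace of $V'$.
\end{enumerate}
Then $e\beta\leq\max\{\alpha_0,\alpha_1+\tau\}$.
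\end{prop}

\begin{proof}
We describe $\xi$ to a decoder who knows $\mathbf O$ and $\Pi$. Naming one of $M$ possibilities costs $\log M$. If $\Pi$ is exceptional, or if the spanning condition in Step 1 or Step 4 fails, we send $\xi$ itself. This happens with probability $o(1)$ and contributes $o(t'\nu)$ to the expected cost.

\emph{Step 1. The map $\bar\Lambda$ on spanning subspaces, up to scalars.}

Take $w=(1+o(1))t'/e$ observers, with spaces $W_1,\ldots,W_w$, and put $u=\lceil t'/\nu\rceil$. Announce the observers for which the event in (c) fails, and replace their spaces by $0$.

If the $o(1)$ term in $w$ decreases slowly enough, any specified $w-u$ of the spaces span $V$ whp. Indeed, by (b) and (c), the first $\lceil t'/e\rceil$ of them leave codimension $o(t')$ whp. By (a), (A1) and exchangeability, each further space which was not replaced enlarges a proper span, except with probability $\lesssim1/n$. We assume from now on that all $w$ spaces together span $V$.

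Let $\cU_j$ be the space of linear maps $V\to V'$ which are a scalar multiple of $\bar\Lambda$ on each $W_i$ with $i<j$, and vanish on each $W_i$ with $j<i\leq w$. The scalars may depend on $i$ and may be zero. Let $\cW_j\leq\cU_j$ consist of the maps which are also a multiple of $\bar\Lambda$ on $W_j$, and put $\cW_0=0$. Let $R_j\leq V'$ be the span of the images of $W_j$ under $\cU_j$. Then $\cW_{j-1}$ is the subspace of $\cW_j$ vanishing on $W_j$. Therefore
\begin{equation}\label{eq:increment}
\dim\cW_j-\dim\cW_{j-1}\leq1,\quad\text{with equality only if }\bar\Lambda(W_j)\subseteq R_j.
\end{equation}

We claim that $R_j\neq V'$ whp, for each $j\leq w-u$. Put $I=\{j,\ldots,j+u-1\}$, and consider the event that the $W_i$ with $i\notin I$ span $V$. On this event, the maps which are multiples of $\bar\Lambda$ on each $W_i$ with $i<j$, and vanish on each $W_i$ with $i\geq j+u$, form a space of dimension at most $w$. For $i\in I$, take those members of this space which vanish on all the other spaces indexed by $I$, and let $d_i$ be the dimension of their restriction to $W_i$. Then $\sum_{i\in I}d_i\leq w$. By exchangeability, $d_j$ has expectation at most $w/u=O(\nu)$ on this event. Since $\dim R_j\leq ed_j$ and $\dim V'\geq T/2$, the claim follows.

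Now send the maps $\bar\Lambda|_{W_j}$ up to scalars, in order. At stage $j$ the decoder knows $R_j$. One bit tells whether $\bar\Lambda(W_j)\subseteq R_j\neq V'$. The map then costs at most $(\alpha_1+o(1))\nu$ if this holds, and $(\alpha_0+o(1))\nu$ otherwise. By \eqref{eq:increment} and the claim,
\begin{equation}\label{eq:cost}
\mathbb E\bigl[\text{cost of Step 1}+\tau\nu\dim\cW_w\bigr]\leq\bigl(\max\{\alpha_0,\alpha_1+\tau\}+o(1)\bigr)\,t'\nu/e.
\end{equation}

\emph{Step 2. The form $f$ on many lines, up to scalars.}

Take $Kt'$ new observers, where $K\to\infty$ slowly. Announce those which $\bar\Lambda$ maps onto three distinct points of $D$. By Proposition \ref{prop:image}(i) and (A1), each observer has this property whp. We send the images of their points one at a time.

The decoder maintains a space $\cW$ containing $\bar\Lambda$, initially $\cW_w$. For a point $v$, the subspace $\cW v$ is a $j$-flat for some $j\geq0$. By Proposition \ref{prop:image}(iii), naming the point $\bar\Lambda v$ in it costs at most $(\tau+o(1))j\nu$. The decoder then keeps only the maps sending $v$ to a multiple of $\bar\Lambda v$, which lowers $\dim\cW$ by $j$. The total cost is at most $(\tau+o(1))\nu\dim\cW_w$, and is covered by \eqref{eq:cost}.

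Three points determine a projectivity of a line. So the decoder knows $f=\varphi\circ\Lambda$ up to a scalar on the line of each announced observer. For the other observers we send this information directly, at cost $\log(Q+2)$ each. For $K$ growing slowly enough, these messages and the announcements have expected cost $o(t'\nu)$.

\emph{Step 3. The form $f$ and the map $\bar\Lambda$.}

Regard $V^*$ as a space of forms on $\F^t$. The decoder knows the space
\[
\mathcal N=\{g\in V^*: f\wedge g\text{ vanishes on the lines of the $Kt'$ observers}\},
\]
which contains $f$. We show that $\mathbb E\dim\mathcal N=o(t')$.

Let $t-t'<j\leq t^*$, and condition on the $y_i$ with $i\leq t^*$, $i\neq j$. Let $P_j$ be the space of forms vanishing on these points and on $E^+$. It contains $f$, and by (A1) it has dimension two whp. The line of any triple defines, up to a scalar, a linear functional on $P_j\otimes V^*$, by restricting the wedge product to that line. If $\dim P_j=2$, this tensor product has dimension at most $2t'$. The $j$-th triple and the $Kt'$ observers are conditionally exchangeable. So, with probability at least $1-2/K-o(1)$, the functional of the $j$-th triple lies in the span of the other $Kt'$ functionals.

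In that case $f\wedge g$ vanishes on the $j$-th line for all $g\in\mathcal N$. Since $f(y_j)=0$, it follows that $g(y_j)=0$, unless $f$ vanishes on the whole line. By the arc property, this exception occurs for at most $\dim E^+$ indices $j$. Thus the expected number of the independent points $y_1,\ldots,y_{t-1}$ not annihilated by $\mathcal N$ is $o(t')$, as required.

We send $f$ at expected cost $o(t'\nu)$. This determines the unknown scalar on every $W_j$ on which $f$ is nonzero. By (a) and the arc property, $f$ vanishes on at most $\dim E^+$ nonzero spaces $W_j$, and we send their scalars as well. The decoder now knows $\bar\Lambda$.

\emph{Step 4. The map $\Lambda$.}

Among $2t'$ new observers, whp at least $t'$ have their first point mapped into $X_1'$. Announce $t'$ of them. Their first points and the frozen points form a basis of $\F^t$. For each announced point $v$, name the point $\Lambda v$ within its fibre, at cost at most $(u_1+o(1))\nu$. The nonzero vector $\bar\Lambda v$ is known, so this determines the vector $\Lambda v$. The decoder obtains $\Lambda$, and then $\xi$ as the preimage of $\Lambda(\xi)$.

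The expected total cost is at least $H(\xi\mid\mathbf O,\Pi)$. By \eqref{eq:lower}, we get $\kappa_1\leq u_1+\max\{\alpha_0,\alpha_1+\tau\}/e$.
\end{proof}

\begin{thm}\label{thm:main}
For every $\varepsilon>0$ there are $C$ and $Q_1$ such that, for $Q\geq Q_1$ and $t=\lceil(\log Q)^C\rceil$, every arc of triples in $\F_Q^t$ has at most $Q_0Q^\varepsilon$ triples.
\end{thm}

\begin{proof}
Suppose that the statement fails for some $0<\varepsilon<1$. Then there is a sequence of arcs of $n>Q_0Q^\varepsilon$ triples, with $Q\to\infty$, in dimensions $t=Q^{o(1)}$ such that $\log t/\log\log Q\to\infty$. Since $n\leq Q+t$, Condition \eqref{eq:standing} holds with $A=1/\varepsilon$ and $\gamma=1-\varepsilon/2$. Order each arc uniformly at random, and apply Lemma \ref{lem:select} with $E'=0$. This shows that ensembles exist. Fix a maximal one; from now on $t$ denotes its dimension.

\emph{Step 1. We have $\tau\geq1$.}

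Take $E^+=E$, $t'=t$ and $e=2$. Let $W$ be the image in $V$ of the line of the observer. Let $\cY$ consist of the injective maps sending its three points to three distinct points of $D$. Conditions (a) and (b) follow from the arc property, and (c) from Proposition \ref{prop:image}(i) and (A1). Parts (iii)--(v) of that proposition give (d) with
\[
\alpha_0=2\beta-1+\tau,\qquad\alpha_1=2\beta-2+\tau.
\]
Proposition \ref{prop:encode} yields $0\leq\max\{\tau-1,2\tau-2\}$, as claimed.

\emph{Step 2. A new choice of $E^+$ and $t'$.}

Choose $i$ with $\tau_i=\tau$. As $\theta_i^{d_i}\leq Q^2$ and $\tau\geq1$, we may assume that $d=d_i$ is constant. Put $e=d+1$. For $x\in X_i$, let $B(x)$ be the part containing the image of $x$, and let $L(x)\supseteq E$ be the preimage in $\F^t$ of its $d$-flat.

Let $L_1,L_2,\ldots$ be the spaces $L(x)$ of independent samples of $\mu_i$. Let $g(j)$ be the expected increase in dimension when $L_{j+1}$ is added to $E+L_1+\cdots+L_j$. This function is non-increasing, with values in $[0,e]$. Let $c$ be an integer tending slowly to infinity, so that the numbers $j_s=\lceil\nu+\dim E\rceil^{c^s}$, $0\leq s\leq c$, are at most $t$. For some $s<c$ we have $g(j_s)-g(j_{s+1})\leq e/c$.

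Put $t'=j_{s+1}-j_s$ and $E^+=E+L_1+\cdots+L_{j_s}$, so that \eqref{eq:gap} holds. Consider $\lceil t'/e\rceil$ further spaces $L_j$ modulo $E^+$. In expectation, the sum of their dimensions exceeds the dimension of their sum by $o(t')$. Fix a value of $E^+$ for which this remains true, and carry out the construction of Subsection \ref{sub:projection} with this $E^+$ and $t'$.

\emph{Step 3. The parts are mapped onto large subsets of $D$.}

Let $Z$ be the set of isolated points of $X_i$ which $\Lambda$ maps into $X_i'$. A sample $x\sim\mu_i$, independent of $(\Lambda,\Pi)$, lies in $Z$ whp. Choose $\omega=n^{o(1)}$ so that all masses of $\mu_i$ are at most $\omega/|X_i|$. Consider the parts over which $Z$ contains less than a proportion $1/(\omega\nu)$ of the points of $X_i$. The points of $Z$ over these parts have total mass at most $1/\nu$.

Hence, whp, there are $\gtrsim n^{u_i+\tau d}$ points of $Z$ over $B(x)$. They have distinct images under $\Lambda$. By Proposition \ref{prop:image}(ii), the image of $B(x)$ in $V'$ contains $\gtrsim n^{\tau d}$ points of $D$. By (iii) these do not lie in a $(d-1)$-flat, so the induced map $L(x)/E\to V'$ is injective. By (iv), we also have $n^{\tau d}\lesssim n^{\beta-1}\lesssim Q/n$. The same statements hold whp when $x$ is the $i$-th point of an observer.

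\emph{Step 4. The contradiction.}

For an observer with $i$-th point $x$, let $W$ be the image of $L(x)$ in $V$. Let $\cY$ consist of the injective maps $W\to V'$ under which the image of $B(x)$ contains as many points of $D$ as in Step 3. Then (a) and (c) hold, and $\cY$ is empty unless $\dim W=e$.

By Step 3, $L(x)$ has dimension $e$ modulo $E^+$ whp. By Step 2, the spaces $L(x)$ of $\lceil t'/e\rceil$ observers therefore span, with $E^+$, a subspace of dimension $t'-o(t')$ whp. Add the $t-t'$ frozen points one at a time. By (A1) and exchangeability, whp each of them enlarges the span as long as it is proper. This proves (b).

The image of a member of $\cY$ is a $d$-flat with $\approx n^{\tau d}$ points of $D$. By Proposition \ref{prop:image}(iii), it has $\gtrsim n^{e\tau d}$ ordered bases in $D$. By (iv), there are thus $\lesssim n^{e(\beta-\tau d)}$ such flats, and $\lesssim n^{e(\beta-1-\tau d)}$ of them lie in a given proper subspace. By Proposition \ref{prop:projectivities}, each is the image of $\lesssim n^{d(\tau d+\gamma)}$ members of $\cY$. So (d) holds with
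\[
\alpha_0=e\beta-d(\tau-\gamma),\qquad\alpha_1=\alpha_0-e.
\]
Since $\tau\geq1>\gamma$, we have $\alpha_0<e\beta$ and
\[
\alpha_1+\tau=e\beta-(d-1)(\tau-\gamma)-(e-\gamma)<e\beta.
\]
This contradicts Proposition \ref{prop:encode}.
\end{proof}

\section{The length of linear MSRD and PMDS codes}\label{sec:codes}

\begin{thm}\label{thm:codes}
For every $\varepsilon>0$ there are $C$ and $Q_1$ such that the following hold for all prime powers $Q\geq Q_1$.
\begin{enumerate}
\item[(i)] An $\F_Q$-linear MSRD code with $\ell$ blocks, all of length at least two, and with $\min\{k,N-k\}\geq(\log Q)^C$ satisfies $\ell\leq Q_0Q^\varepsilon$.
\item[(ii)] A PMDS code over $\F_Q$ of locality $r\geq2$, with at least $(\log Q)^C$ global parities, satisfies $k\leq rQ_0Q^\varepsilon$.
\end{enumerate}
\end{thm}

\begin{proof}
Combine Lemma \ref{lem:codes} with Theorem \ref{thm:main}, applied with $\varepsilon/2$.
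\end{proof}

\begin{cor}\label{cor:prime}
Fix $r\geq2$ and $c>0$. PMDS codes over prime fields, with locality $r$, with $\ell$ groups, and with $k,h\geq\ell^c$, satisfy $\log Q/\log\ell\to\infty$ as $\ell\to\infty$.
\end{cor}

\begin{proof}
By Lemma \ref{lem:codes} with $t=3$ and (A2), we have $Q\to\infty$. If $Q\leq\ell^A$ along a subsequence, Theorem \ref{thm:codes} with $\varepsilon=c/(2A)$ gives $\ell^c\leq r\ell^{c/2}$, which fails for large $\ell$.
\end{proof}

\begin{remark}\label{rem:sharp}
Let $Q=Q_0^p$ be non-prime and $2\leq r\leq p$. LRS codes for the extension $\F_Q/\F_{Q_0}$ have $Q_0-1$ blocks of length $r$ and any dimension \cite{MP18}. They remain MSRD over every subfield of $\F_{Q_0}$, since ranks can only increase when the base field shrinks. Adding one parity symbol to each block gives PMDS codes \cite{MK}. So both bounds of Theorem \ref{thm:codes} are sharp for these $r$, up to the factor $Q^\varepsilon$, whenever $Q_0>2(\log Q)^C$. For $r>p$ we do not claim that they are sharp.
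\end{remark}

\begin{remark}
Some lower bound on the redundancy is needed, since the plane contains arcs of $Q^{1-o(1)}$ triples \cite{GGY}, while $Q_0\leq\sqrt Q$. Our limiting argument gives no explicit value of $C$, and hence no explicit rate of growth in Corollary \ref{cor:prime}.
\end{remark}

\section{The case of prime \texorpdfstring{$m$}{m}}\label{sec:prime}

Let $q$ be a fixed odd prime and let $r\geq2$ be fixed. We consider codes over $\F_{q^m}$ with $\ell$ blocks of length $r$. Once $\F_{q^m}$-linearity is dropped, the divisors of $m$ no longer prevent exponential length. This follows from the cartesian product construction of \cite{MP24}.

\begin{prop}\label{prop:product}
For all large $m$, all $\ell\leq q^{m/(2r+2)}$ and all $2\leq k\leq r\ell-1$, there are both an $\F_q$-linear and a non-additive MSRD code with $q^{mk}$ words.
\end{prop}

\begin{proof}
Choose $b\equiv m\pmod r$ with $m/(2r+1)-r<b\leq m/(2r+1)$. Then $m=ra+(r+1)b$ with $a\geq b$, and $\ell\leq(q^b-1)/2$ for large $m$. Take LRS codes of dimension $k$, with $\ell$ blocks of length $r$, for the extensions $\F_{q^{ra}}/\F_{q^a}$ and $\F_{q^{(r+1)b}}/\F_{q^b}$. Both are MSRD over $\F_q$. Identify $\F_{q^m}$ with $\F_{q^{ra}}\oplus\F_{q^{(r+1)b}}$ as an $\F_q$-space. The product of the two codes has $q^{mk}$ words. Its distance is at least $r\ell-k+1$, since projection onto a summand does not increase ranks.

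For a non-additive example, replace the first factor by the code $\mathcal C_{S,T}$ of \cite{BGL} with the same parameters. Take its $\ell$ norm classes among the nonzero squares of $\F_{q^a}$, and let $S$ be the set of non-squares. Then $S$ is nonempty, avoids these classes, and is stable under multiplication by them. By \cite{BGL}, the code is MSRD and non-additive, and so is the product.
\end{proof}

\begin{cor}\label{cor:separation}
For every $0<\varepsilon<1/(2r+2)$ there is $C$ with the following property. Let $m$ be a sufficiently large prime, and suppose that
\[
q^{\varepsilon m}\leq\ell\leq q^{m/(2r+2)},\qquad m^C\leq k\leq r\ell-m^C.
\]
Then $\F_q$-linear and non-additive MSRD codes with $\ell$ blocks of length $r$ and $q^{mk}$ words exist, but $\F_{q^m}$-linear ones do not.
\end{cor}

\begin{proof}
Here $Q_0=q$. Apply Theorem \ref{thm:codes}(i) with $\varepsilon/2$, and Proposition \ref{prop:product}.
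\end{proof}

\end{document}
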